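# Finite-size law for the steady-state imbalance in one-dimensional incommensurate models with mobility edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the infinite-time imbalance of a charge density wave depends on the length $L$ of an open chain, for two generalized Aubry-André-Harper models with mobility edges. Roy, Mukerjee and Kulkarni fitted numerical data to $I_0+a/L$ and left the theory of this law open. For Diophantine frequency, almost every coupling and almost every potential on the two end sites, we prove the expansion through order $1/L$. The limit $I_0$ is an exact average over localized states alone. In the localized phase the coefficient of $1/L$ is constant and the remainder is exponentially small. Extended states add an explicit quasi-periodic function of $L$, which we prove to be nonconstant at weak coupling. For arbitrary end potentials the error is $O(\ln L/L)$. We also show that the slowly varying model has $I_0=0$ even where all its states are localized.

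## I. Introduction

Random disorder localizes every state of a one-dimensional chain [1]. An incommensurate potential allows more. The Aubry-André-Harper (AAH) model has a transition at finite coupling [2], and its generalizations by Ganeshan, Pixley and Das Sarma have exact mobility edges [3].

Cold-atom experiments probe these phases through the imbalance of an initial density wave [4]. Its steady state was studied numerically for the AAH model in Ref. [5] and across a mobility edge in Ref. [6]. Roy, Mukerjee and Kulkarni [7] compared four models and extrapolated with the form $I_0+a/L$. They proposed that $I_0$ is controlled by two parameters $\epsilon,\epsilon'$, built from the localized fraction and mean participation ratios. They listed a rigorous understanding of the $1/L$ behaviour as an open question.

The spectral types of the infinite chain are known rigorously [8–10]. They do not settle this question, which asks for a sum over all $L$ eigenstates of an open chain with an error that tends to zero. In this paper we evaluate that sum. We know of no earlier derivation of the infinite-time law, or of its oscillating coefficient.

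Section II introduces the models. Section III collects the tools, which adapt Jitomirskaya's localization method [9] and the theory of almost reducibility [10–12]. Section IV states and proves the finite-size law, and Section V summarizes. Appendix A treats finite times and the other two models. Appendix B proves an auxiliary lemma.

## II. Models

We follow the numbering of Ref. [7] and set the hopping to one. Model 1 is

$$
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+v(\theta_n)\psi_n,\qquad
v(\theta)=\frac{2\lambda\cos2\pi\theta}{1-\alpha\cos2\pi\theta},\qquad \theta_n=\theta+n\beta, \tag{1}
$$

with $\lambda>0$ and $0\le\alpha<1$. We assume $\|l\beta\|\ge\kappa|l|^{-\tau}$ for all integers $l\ne0$, where $\|\cdot\|$ is the distance to $\mathbb Z$ and $\tau\ge1$. The golden mean satisfies this.

| Model | Definition | Treated in |
|---|---|---|
| 1 | Eq. (1) | Sec. IV |
| 2 | $v=2\lambda(1-\cos2\pi\theta)/(1+\alpha\cos2\pi\theta)$ | Sec. IV |
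| 3 | AAH model with next-nearest hopping $\alpha$ | Appendix A |
| 4 | $V_n=2\lambda\cos2\pi(\beta n^\alpha+\theta)$, $0<\alpha<1$ | Appendix A |

Shifting $\theta$ by $1/2$ and the energy by $2\lambda$ turns Model 2 into Model 1 with coupling $\lambda(1+\alpha)$. It therefore suffices to treat Model 1.

The chain has sites $1,\dots,L$, with $L$ even. We add potentials $b,b'\in[-1,1]$ on sites $1$ and $L$ and call them the *walls*. Equivalently, $\psi_0=b\psi_1$ and $\psi_{L+1}=b'\psi_L$.

For the infinite chain, let $\Sigma$ be the spectrum, $\mathcal N(E)$ the integrated density of states and $\gamma(E)$ the Lyapunov exponent. By Ref. [8], $\Sigma$ splits as follows.

- On $\Sigma_{\rm loc}=\{E\in\Sigma:2\lambda+\alpha E>2\}$ one has $\gamma>0$.
- On $\Sigma_{\rm ext}=\{E\in\Sigma:2\lambda+\alpha E<2\}$ energies are subcritical: the exponent vanishes for $\theta$ in a complex strip.
- An energy in $\Sigma$ with $2\lambda+\alpha E=2$ is critical: $\gamma=0$, but it is not subcritical.

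Our standing assumption is

**(G)** The mobility edge lies in a gap or outside the spectrum, so $\Sigma$ has no critical energy.

For $\alpha=0$ this means $\lambda\ne1$. For each $\alpha>0$ it holds for almost every $\lambda$. To see this, put $D_n=1-\alpha\cos2\pi\theta_n$ and $\psi_n=D_n^{1/2}\chi_n$. At $E=2(1-\lambda)/\alpha$, the equation $H\psi=E\psi$ becomes the eigenvalue equation of a Jacobi matrix with hopping $(D_nD_{n+1})^{1/2}$ and potential $2\cos2\pi\theta_n$. This matrix does not depend on $\lambda$. By Theorem 7.2 of Ref. [13], at almost every $E$ its transfer matrices either have positive exponent or are analytically conjugate to rotations. Both alternatives exclude criticality.

## III. Methods and calculations

### A. Steady-state imbalance

Initially the even sites are filled. With $S=(-1)^n$, the imbalance $(n_e-n_o)/L$ is

$$
I_L(t)=\frac1{2L}\big\langle \mathrm{Tr}\,(e^{iHt}Se^{-iHt}S)\big\rangle ,
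$$

where $\langle\cdot\rangle$ is the average over $\theta$. The eigenvalues $E_1<\dots<E_L$ are simple, with real normalized eigenfunctions $\psi_k$. The infinite-time average is therefore

$$
\bar I_L=\frac{\langle X_L(1)\rangle}{2L},\qquad
X_L(f)=\sum_k f(E_k)\,m_k^2,\qquad m_k=\sum_n(-1)^n\psi_k(n)^2 . \tag{2}
$$

We call $m_k$ the polarization. Below, $C$ and $c$ are positive constants that may change from line to line. They do not depend on $L$ or $\theta$, nor on the walls unless the walls are fixed in an almost-everywhere statement.

### B. Energies with positive Lyapunov exponent

Let $J$ be a compact set on which $\gamma\ge\gamma_0>0$. At scale $n$, call a site $y$ *regular* for $E$ if it lies in an interval $I=[y_1,y_2]$ of $n-2$, $n-1$ or $n$ sites such that

$$
|y-y_i|\ge n/5,\qquad |(H_I-E)^{-1}(y,y_i)|\le e^{-\gamma_0n/20}\qquad(i=1,2).
$$

Here $H_I$ carries no walls. Other sites are *singular*.

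**Lemma 1.** *Let $n$ be large and let $\Lambda$ be a chain with $|\Lambda|\le e^{cn}$. Outside a set of $\theta$ of measure $e^{-cn}$, the following holds for every $E\in J$. All sites that are singular for some energy within $e^{-Cn}$ of $E$ lie in one interval $Y$ of length $2n$.*

The proof is in Appendix B. Mark $Y$ and the $n$ sites at each end of $\Lambda$. At an unmarked site, an eigenfunction with such an energy satisfies

$$
|\psi(y)|\le 2e^{-\gamma_0n/20}\max_{|y'-y|\le n}|\psi(y')|. \tag{3}
$$

Iterating, with $\gamma_1=\gamma_0/40$,

$$
|\psi(y)|\le \exp\{-\gamma_1[\mathrm{dist}(y,\text{marked sites})-n]\}. \tag{4}
$$

The next lemma excludes resonances with the walls. It uses spectral averaging [14] and a Wronskian argument like that of Ref. [15].

**Lemma 2.** *Let $\theta,b,b'$ be independent and uniform, $D$ large and $|\Lambda|\le e^{cD}$. With probability at least $1-e^{-cD}$:*

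*(a) For each $E\in J$ there is an interval of length at most $7D$ outside which every eigenfunction with energy within $e^{-CD}$ of $E$ has norm at most $e^{-cD}$.*

*(b) Each eigenvalue in $J$ is at distance at least $e^{-C'D}$ from all others.*

*Proof.* (a) Take $n=\lfloor D/C_1\rfloor$ with $C_1$ large, and put $\omega=e^{-\gamma_1D/2}$. Let $\mathcal F$ be the family of eigenfunctions in (a). Enlarge each marked interval by $D$ sites on both sides. The union has at most three components, which we call clusters.

By Eq. (4), each $\psi\in\mathcal F$ has norm at most $\omega$ outside the clusters. It also has modulus at most $\omega$ within $n$ sites of any cluster edge that is not an end of $\Lambda$. Call a cluster occupied if some $\psi\in\mathcal F$ has norm at least $\omega^{1/10}$ on it. We show that only one cluster is occupied.

Suppose two are. One of them does not contain $Y$, so it belongs to an end, say the left one. On the other cluster $I$, some member of $\mathcal F$ restricts to an approximate eigenfunction of $H_I$ with relative error $C\omega^{9/10}$.

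Let $Z$ be the $C\omega^{9/10}$-neighbourhood of the eigenvalues of all subintervals not containing site 1, with the right wall included where present. All energies of $\mathcal F$ lie in $Z$. The set $Z$ is independent of $b$, and $|Z|\le C|\Lambda|^3\omega^{9/10}$.

We have $dE_k/db=\psi_k(1)^2$, and each energy is an eigenvalue for at most one $b$. Hence

$$
\int db\sum_{E_k\in Z}\psi_k(1)^2\le|Z| .
$$

Except with probability $C|\Lambda|^3\omega^{9/20}$, every $E_k\in Z$ therefore has $\psi_k(1)^2\le\omega^{9/20}$. The eigenvalue equation then gives $|\psi|\le e^{Cn}\omega^{9/40}$ on the first $n$ sites. Equation (3) extends this bound to the whole left cluster. For large $C_1$ that cluster is unoccupied, a contradiction.

(b) Let two eigenvalues differ by $\delta\le e^{-CD}$. The Wronskian of their eigenfunctions is at most $\delta$ on every bond. So some normalized combination $\varphi$ is at most $\sqrt\delta$ on two adjacent sites of the interval in (a). Since $\|(H-E)\varphi\|\le\delta$, propagation gives $|\varphi|\le e^{CD}\sqrt\delta$ throughout that interval. But $\varphi$ has norm at least $1/2$ there, so $\delta\ge e^{-C'D}$. ∎

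### C. Energies near the extended spectrum

The vectors $\Psi_n=(\psi_n,\psi_{n-1})^T$ obey $\Psi_{n+1}=A(\theta_n)\Psi_n$, where

$$
A(\theta)=\begin{pmatrix}E-v(\theta)&-1\\1&0\end{pmatrix}.
$$

A conjugacy is an analytic $SL(2,\mathbb R)$-valued function with $B(\theta+1)=\pm B(\theta)$. We write $\|B\|_h$ for its supremum on $|\mathrm{Im}\,\theta|\le h$. Its degree counts half-turns per period. We use two published results.

*Almost reducibility* [10]. At a subcritical energy, $A$ can be conjugated arbitrarily close to a fixed constant matrix on a fixed strip.

*KAM step* (Proposition 3.1 of Cai et al. [12]). Suppose the matrix is $A_*e^{F(\theta)}$ with $\|F\|_r\le\varepsilon\le c\|A_*\|^{-C}(r-r')^C$, and let $N\asymp|\ln\varepsilon|/(r-r')$. Then it is conjugate to $A_+e^{F_+}$ with $\|F_+\|_{r'}\le\varepsilon^2$, in one of two ways.

- *Nonresonant step.* The conjugacy is within $\varepsilon^{1/2}$ of the identity, and $\|A_+-A_*\|\le2\|A_*\|\varepsilon$.
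- *Resonant step.* The conjugacy has degree at most $N$, norm at most $e^{CN}$ on the strip, and norm at most $CN^\tau$ on the real axis. The last bound is the one derived in their proof. Moreover, $A_+$ is within $C\varepsilon^{1/10}$ of the identity.

**Lemma 3.** *There are $h>0$ and a neighbourhood $U$ of $\Sigma_{\rm ext}$ with the following property. For $E\in U$ and large $M$, there exist a conjugacy $B$, a matrix $A_0\in SL(2,\mathbb R)$ with $\|A_0\|\le C$, an integer $d$ and a number $1\le\nu\le C\ln^2M$ such that*

$$
\|B(\cdot+\beta)^{-1}AB-A_0\|_0\le M^{-20},\qquad \|B\|_0\le M^{o(1)},\qquad \|B\|_h\le e^{C\nu}, \tag{5}
$$

$$
|d|\le C\nu,\qquad \|\mathcal N(E)+d\beta\|\le Ce^{-c\sqrt\nu}. \tag{6}
$$

*If $A_0$ has eigenvalues $e^{\pm2\pi i\xi}$ with $\xi$ real and $\|2\xi\|\ge1/M$, then for a suitable sign of $\xi$*

$$
\mathcal N(E)+d\beta=2\xi+O(M^{-10})\pmod 1. \tag{7}
$$

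*Proof.* By compactness, finitely many conjugacies bring all $E\in U$ within reach of the KAM step. Iterate it with $\varepsilon_i=\varepsilon_0^{2^i}$ and $r_i-r_{i+1}=2^{-i-2}r_0$, so that $N_i\asymp4^i$. Stop when the error is below $M^{-20}$.

Let $\nu$ be $N_i$ at the last resonant step, or 1 if there is none. Multiplying the bounds gives Eq. (5), with $\|B\|_0\le\exp[C\ln^2(2+\nu)]$, and bounds the total degree by $C\nu$.

Twice the rotation number equals $1-\mathcal N(E)$ [16], and a conjugacy shifts it by $\beta$ times the degree. This defines $d$. After the last resonant step the matrix is within $Ce^{-c\sqrt\nu}$ of the identity, and later steps have degree zero. This gives Eq. (6). Conjugating $A_0$ to a rotation gives Eq. (7). ∎

For $j\in\mathbb Z$, let $\mathcal N_j$ be the fractional part of $\frac12+j\beta$. Gap labels belong to $\beta\mathbb Z+\mathbb Z$ [16], so a unique energy $\mathcal E_j\in\Sigma$ has $\mathcal N(\mathcal E_j)=\mathcal N_j$. We write $K_j$ for any bound of the form $\exp[C\ln^2(2+|j|)]$.

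Suppose $\mathcal E_j\in\Sigma_{\rm ext}$. The Diophantine condition gives

$$
\|l\beta-\tfrac12\|\ge c(1+|l|)^{-\tau}. \tag{8}
$$

At $E=\mathcal E_j$, Eqs. (6) and (8) force $\nu\le C\ln^2(2+|j|)$ for all $M$. The iteration therefore converges, as in Ref. [11]. Its limit conjugates $A$ to a rotation with $2\xi=\frac12+(j+d)\beta$ mod 1, and has norm at most $K_j$ on the strip.

Absorbing a factor $e^{\pi i(j+d)\theta}$ into the periodic part of the resulting Bloch wave, we obtain a solution

$$
\phi_n=i^nu_j(\theta_n),\qquad u_j(\theta+1)=\pm u_j(\theta), \tag{9}
$$

independent of its complex conjugate. Normalize it by $\int_0^1|u_j|^2=1$ and $c_j:=\int_0^1u_j^2\ge0$. Then $c_j$ is a Fourier coefficient of order $|j+d|$ of a function bounded by $K_j$ on the strip. Hence $c_j\le Ce^{-c|j|}$.

## IV. Results

### A. Finite-size law

Using the eigenfunctions of the infinite chain, define

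$$
I_0=\frac12\Big\langle\sum_{E_k\in\Sigma_{\rm loc}}\psi_k(0)^2\,m_k^2\Big\rangle. \tag{10}
$$

Using the waves (9), define

$$
g_j(\theta)=u_j(\theta)-ib\,u_j(\theta+\beta),\qquad \tilde g_j(\theta)=u_j(\theta)+ib'u_j(\theta-\beta),
$$

$$
R(s)=\sum_{j:\ \mathcal E_j\in\Sigma_{\rm ext}}c_j^2\,\Big\langle\sin^2\arg\big[g_j(\theta)\,\tilde g_j(\theta+s)\big]\Big\rangle . \tag{11}
$$

Neither $g_j$ nor $\tilde g_j$ vanishes, because $\phi$ and $\bar\phi$ are independent. Thus $R$ is 1-periodic in $s$ and continuous in $s,b,b'$.

**Theorem.** *Consider Model 1 or 2 under assumption (G).*

*(i) For all walls, including $b=b'=0$, $\ |\bar I_L-I_0|\le C\ln L/L$.*

*(ii) There is a function $a(b)$, determined by the semi-infinite chain, such that for almost every $(b,b')$*

$$
\boxed{\ \bar I_L=I_0+\frac{a(b)+a(b')+R\big((L+1)\beta\big)}{2L}+o\!\left(\frac1L\right).\ } \tag{12}
$$

*(iii) If all states are localized, then $R=0$ and the remainder in Eq. (12) is $O(e^{-cL})$.*

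*(iv) For fixed $\alpha$, small $\lambda$ and sufficiently small walls, $R$ is not constant. For almost all such walls, $L(\bar I_L-I_0)$ has no limit.*

### B. Localized states

Let $0\le f\le1$ be Lipschitz and supported in the interior of a set $J$ as in Sec. III B. For a chain $\Lambda$ with random walls, put

$$
\rho_\Lambda(x)=\sum_kf(E_k)\,\psi_k(x)^2m_k^2\in[0,1].
$$

Then $X_L(f)=\sum_x\rho_\Lambda(x)$. Let $\mathbb E$ average over $\theta$ and all walls. We claim that if two chains coincide within distance $r$ of $x$, walls included, then

$$
\mathbb E\,|\rho_\Lambda(x)-\rho_{\Lambda'}(x)|\le Ce^{-cr}. \tag{13}
$$

First suppose both lengths are at most $5r$. Apply Lemma 2(a) with $D=r/10$, and call its accuracy $\omega_1=e^{-cD}$. Apply Lemma 2(b) with $D$ a smaller multiple of $r$, chosen so that eigenvalues in $J$ are separated by $\omega_1^{1/2}$.

An eigenfunction with $|\psi(x)|\ge\omega_1^{1/4}$ is then concentrated where the chains coincide. Its restriction solves the other chain's equation up to $C\omega_1$. By the separation, it is within $C\omega_1^{1/2}$ of an eigenfunction of that chain. This pairs the relevant eigenfunctions one to one, and the unpaired ones contribute at most $5r\omega_1^{1/2}$ in each chain. Equation (13) follows in this case.

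For longer chains, cut at distances $r,2r,4r,\dots$ from $x$, with independent random walls at the cuts, and sum the successive differences.

Equation (13) gives limits $\rho_{\mathbb Z}(x)$ and $\rho_+(x;b)$ for the infinite and semi-infinite chains. By the Borel–Cantelli lemma, the pairing on $\mathbb Z$ almost surely holds at all large dyadic scales. The paired functions converge in $\ell^2$ to eigenfunctions of the infinite chain. They exhaust its spectral weight $f(H)_{xx}$, because the unpaired weight tends to zero. Thus $\rho_{\mathbb Z}$ is given by the same formula as $\rho_\Lambda$. Define

$$
2I(f)=\langle\rho_{\mathbb Z}(0)\rangle,\qquad a_f(b)=\sum_{x\ge1}\big[\langle\rho_+(x;b)\rangle-2I(f)\big]. \tag{14}
$$

The series converges exponentially in $L^1(db)$. Compare each half of the finite chain with the corresponding semi-infinite chain. Since $v$ is even, reflection identifies the two ends after averaging over $\theta$. We obtain

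$$
\iint db\,db'\,\big|\langle X_L(f)\rangle-2LI(f)-a_f(b)-a_f(b')\big|\le Ce^{-cL}. \tag{15}
$$

By Borel–Cantelli, the integrand is exponentially small for almost every $(b,b')$. When $\Sigma_{\rm ext}$ is empty, take $f=1$ on an interval containing all eigenvalues. This proves (iii).

*Arbitrary walls.* Compare the given chain with a reference chain having the same $\theta$ and random walls. Use Lemmas 1 and 2 with $n$ and $D$ large multiples of $\ln L$. Except with probability $1/L$, Eq. (4) holds and the reference eigenvalues in $J$ are separated by $L^{-p}$, for some fixed $p$.

Let $r$ be a still larger multiple of $\ln L$. Let $p_k$ be the weight of $\psi_k$ within distance $3r$ of the ends, so that $\sum_kp_k\le Cr$. If $E_k\in\mathrm{supp}f$ and $p_k\le1/4$, the interval $Y$ must be farther than $2r$ from both ends.

Cut such a $\psi_k$ at distance $r$ from the ends, where it is smaller than $L^{-p-5}$. The normalized central piece is within $O(L^{-5})$ of a reference eigenfunction. Their polarizations differ from $m_k$ by $O(p_k+L^{-5})$, and the assignment is injective.

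Only $O(r)$ states have $p_k>1/4$. The unmatched reference states also have total $f$-weight $O(r)$, since a rank-two perturbation changes $\mathrm{Tr}f(H)$ by $O(1)$. Averaging the reference chain with Eq. (15) gives, for all walls,

$$
\langle X_L(f)\rangle=2LI(f)+O(\ln L). \tag{16}
$$

### C. Extended states

All estimates here are uniform in $\theta,b,b'$. Let $w_k=\psi_k(1)^2+\psi_k(L)^2$, so that $\sum_kw_k=2$. In the notation of Lemma 3, put $\Phi_n=B(\theta_n)^{-1}\Psi_n$.

**Step 1: states near $\Sigma_{\rm ext}$ have small end weight.**

Take $E\in\Sigma_{\rm ext}$. The spectral radius of $A_0$ is at most $1+1/M$. Otherwise, diagonalizing $A_0$ would leave an error $O(M^{-18})\ll1/M$. The transfer matrices would then be uniformly hyperbolic, which is impossible for $E\in\Sigma$ [16].

Thus $|\mathrm{Tr}A_0^n|\le C$ for $n\le M$, and $\|A_0^n\|\le CM$ for $n\le2M$. The Cayley–Hamilton identity for $A_0^n$, together with Eq. (5), gives

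$$
|\Phi_1|\le C(|\Phi_{n+1}|+|\Phi_{2n+1}|)\qquad(n\le M).
$$

Summing yields $\sum_{n\le2M+1}|\Psi_n|^2\ge M^{1-o(1)}|\Psi_1|^2$, and likewise from the right end. For fixed $M$ this persists, up to a factor 2, at nearby energies. Therefore

$$
\lim_{\delta\to0}\ \limsup_{L\to\infty}\ \max\{w_k:\mathrm{dist}(E_k,\Sigma_{\rm ext})\le2\delta\}=0. \tag{17}
$$

**Step 2: a bound on every polarization.**

We show that for $E_k\in U$, small $w_k$ and large $L$,

$$
|m_k|\le w_k^{3/4}+L^{-3/4}+C\sum_{j\in\mathbb Z}\frac{e^{-c|j|}}{1+|k-L\mathcal N_j|}. \tag{18}
$$

Write $w=w_k$. Let $P_l$ be the Fourier coefficients of the tensor square of the first row of $B$. Then

$$
m_k=\sum_le^{2\pi il\theta}P_l\cdot T_l,\qquad T_l=\sum_{n=1}^Lz_l^n\,\Phi_n\otimes\Phi_n,\qquad z_l=-e^{2\pi il\beta}.
$$

By Eq. (5), $|P_l|\le\min(M^{o(1)},e^{C\nu-2\pi h|l|})$ and $|T_l|\le C\|B\|_0^2$. The harmonics with $|l|>\ell:=\ln^3M$ therefore contribute at most $1/M$. For the others, the sum over $n$ telescopes:

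$$
\big|(1-z_lA_0\otimes A_0)T_l\big|\le C\|B\|_0^2\,(w+M^{-20}). \tag{19}
$$

Call the situation *resonant* if $A_0$ is elliptic and, for some $|l_0|\le\ell$,

$$
\Delta:=\|2\xi+l_0\beta-\tfrac12\|\le\ell^{-2\tau}.
$$

The Diophantine condition makes $l_0$ unique. The eigenvalues of $A_0\otimes A_0$ are $1,1,e^{\pm4\pi i\xi}$ in the elliptic case, and are positive otherwise. Equation (8) thus bounds the inverse of the matrix in Eq. (19) by a power of $\ell$, except possibly for $l=\pm l_0$ in the resonant case. All other harmonics together contribute at most

$$
M^{o(1)}(w+1/M). \tag{20}
$$

In the resonant case, Eq. (8) gives $\|2\xi\|\ge c(1+|l_0|)^{-\tau}$. Equations (6) and (7) then imply $\nu\le C\ln^2(2+|l_0|)$. Put $j=-l_0-d$. We have

$$
1+|j|\asymp1+|l_0|,\qquad \Delta=|\mathcal N(E_k)-\mathcal N_j|+O(M^{-10}).
$$

Both $\|B\|_h$ and the cost of conjugating $A_0$ to a rotation are at most $K_j=M^{o(1)}$. In particular, $|\Psi_n|$ changes by at most a factor $K_j$ over $M^2$ steps. Normalization then forces

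$$
w\le K_j/\min(L,M^2). \tag{21}
$$

If $w>L^{-1/2}$, choose $M=1/w$. Equation (21) excludes resonance, and Eq. (20) gives $|m_k|\le w^{3/4}$.

If $w\le L^{-1/2}$, choose $M=L$. Equation (20) is then at most $w^{3/4}+L^{-3/4}$. In the resonant case, diagonalize $A_0$ in Eq. (19) and use Eq. (21). This gives

$$
|P_{\pm l_0}\cdot T_{\pm l_0}|\le Ce^{-c|j|}/(1+L\Delta).
$$

It remains to express $\Delta$ through $k$. By Sturm's theorem, the number of eigenvalues below $E$ is determined, up to $O(1)$, by the angle through which a solution turns along the chain. In the reduced coordinates this angle is independent of $\theta$ and of the initial direction, up to $O(1)$. The conjugacy changes this variation by at most $K_j$. The phase average of the count is $L\mathcal N(E)+O(1)$. Hence

$$
k=L\mathcal N(E_k)+O(K_j). \tag{22}
$$

So $1+|k-L\mathcal N_j|\le K_j(1+L\Delta)$. Absorbing $K_j$ into the exponential proves Eq. (18).

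**Step 3: the levels near $\mathcal E_j$.**

Fix $\mathcal E_j\in\Sigma_{\rm ext}$, and put $E=\mathcal E_j+\zeta/L$ with $\zeta$ bounded. With $\phi$ from Eq. (9), write

$$
\Psi_n=\mathrm{Re}\,[a_n(\phi_n,\phi_{n-1})^T].
$$

The Wronskian $W=\mathrm{Im}(\bar\phi_n\phi_{n+1})$ is a nonzero constant. The eigenvalue equation becomes

$$
a_{n+1}-a_n=-\frac{i\zeta}{2WL}\big(|\phi_n|^2a_n+\bar\phi_n^{\,2}\,\bar a_n\big).
$$

Over long blocks, $|\phi_n|^2$ averages to 1 and $\phi_n^2=(-1)^nu_j(\theta_n)^2$ averages to 0, uniformly in $\theta$. Summing over blocks and using Gronwall's inequality gives

$$
a_n=a_1\big[e^{-i\zeta n/(2WL)}+o(1)\big].
$$

Let $\varphi$ and $\varphi'$ be the phases of $a_1$ and $a_{L+1}$, followed continuously along the chain. Since

$$
\psi_n^2=\tfrac12|a_n|^2\big[|u_j(\theta_n)|^2+(-1)^n\mathrm{Re}\big(e^{2i\arg a_n}u_j(\theta_n)^2\big)\big],
$$

the polarization is

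$$
m=c_j\cos(\varphi+\varphi')\,\frac{\sin(\varphi'-\varphi)}{\varphi'-\varphi}+o(1). \tag{23}
$$

The walls require, modulo $\pi$,

$$
\varphi=\frac\pi2-\arg g_j(\theta),\qquad \varphi'=-\frac{L\pi}2-\arg\tilde g_j(\theta_{L+1}).
$$

The phase $\varphi'$ is strictly monotone in $E$, being a reparametrized Prüfer angle. There is consequently one level for each value $\varphi'-\varphi=\chi+\pi q$, where $q\in\mathbb Z$ and $\chi$ is fixed by the walls. The count (22) also holds at $\mathcal E_j$. So bounded $q$ corresponds to bounded $k-L\mathcal N_j$.

Now $\sum_q\sin^2\chi/(\chi+\pi q)^2=1$. Taking first $L$ and then the range of $q$ to infinity, these levels contribute

$$
c_j^2\cos^2(\varphi+\varphi')=c_j^2\sin^2\arg[g_j(\theta)\tilde g_j(\theta_{L+1})] \tag{24}
$$

to $\sum_km_k^2$, up to a vanishing error. Here we used that $L$ is even.

**Step 4: proof of (i) and (ii).**

Let $f_\delta$ vanish within distance $\delta$ of $\Sigma_{\rm ext}$, equal 1 beyond distance $2\delta$, and interpolate linearly. Cut it off outside an interval containing all eigenvalues. By (G), for small $\delta$ it equals 1 on $\Sigma_{\rm loc}$, and $\gamma>0$ near its support. Hence Sec. IV B applies, with $I(f_\delta)=I_0$.

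Equations (17) and (18) give $X_L(1-f_\delta)\le C$. Together with Eq. (16), this proves (i).

For (ii), consider the levels within $2\delta$ of $\Sigma_{\rm ext}$. Set aside those with $|k-L\mathcal N_j|\le Q$ for some $|j|\le Q$. For large $L$, only indices with $\mathcal E_j\in\Sigma_{\rm ext}$ occur, and Step 3 evaluates their contribution. By Eq. (18) and Minkowski's inequality, the remaining polarizations have $\ell^2$ norm at most

$$
C\big[(\max w_k)^{1/4}+L^{-1/4}+Q^{-1/2}\big].
$$

Letting $Q\to\infty$ and using Eqs. (17) and (24), we find

$$
\lim_{\delta\to0}\ \limsup_{L\to\infty}\big|\langle X_L(1-f_\delta)\rangle-R((L+1)\beta)\big|=0. \tag{25}
$$

As $\delta$ decreases along a sequence, $f_\delta$ increases only off $\Sigma$. By Eq. (14), $a_{f_\delta}(b)$ therefore increases. It remains bounded because $X_L(1-f_\delta)\le C$. Let $a(b)$ be its limit. Equations (15) and (25) now give Eq. (12). ∎

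If (G) fails and $\alpha>0$, the same arguments apply outside any window around the single critical energy. The density of states of that window tends to zero with its width. Thus $\bar I_L\to I_0$ still holds, although we obtain no rate.

### D. Oscillation of the coefficient

We now prove (iv). Take $b=b'=0$ and write $v=\lambda\sum_{l\ge0}v_l\cos2\pi l\theta$, where $v_1>0$. For small $\lambda$ no initial conjugacy is needed in Lemma 3, so its constants are uniform in $\lambda$. Terms of Eq. (11) with $|j|>\ln^2\lambda$ are then smaller than any power of $\lambda$.

For the remaining $j$, analyticity allows us to truncate $u_j$ at harmonics $|l|\le|\ln\lambda|^3$, with a negligible error. These harmonics are all integers or all half-integers. They satisfy

$$
(\mathcal E_j+2\sin2\pi l\beta)\,\hat u_j(l)=(\hat v*\hat u_j)(l). \tag{26}
$$

By the Diophantine condition and Eq. (8), the numbers $\sin2\pi l\beta$ are separated by $\lambda^{o(1)}$. Hence $u_j$ is a single harmonic $l_*$ up to a uniform error $\lambda^{1-o(1)}$.

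The case $l_*=0$ is equivalent to $|\mathcal E_j|\le\lambda^{1-o(1)}$. This is equivalent to $j=0$, since near the band centre $\mathcal N$ differs from its free value by $O(\lambda)$.

For $j\ne0$ we therefore have $c_j\le\lambda^{1-o(1)}$, and the average in Eq. (11) is $\frac12+O(\lambda^{1-o(1)})$. These terms depend on $s$ only at order $\lambda^{3-o(1)}$.

For $j=0$, one iteration of Eq. (26) gives

$$
u_0(\theta)=1+i\lambda\sum_{l\ge1}\frac{v_l\sin2\pi l\theta}{2\sin2\pi l\beta}+O(\lambda^{2-o(1)}).
$$

Substituting into Eq. (11),

$$
R(s)=\text{const}+\lambda^2\sum_{l\ge1}\frac{v_l^2\cos2\pi ls}{4\sin^22\pi l\beta}+O(\lambda^{3-o(1)}). \tag{27}
$$

This is nonconstant for small $\lambda$, and by continuity it remains so for small walls. The points $(L+1)\beta$ with $L$ even are dense modulo 1, which proves (iv). ∎

For the AAH model, the leading oscillating term in Eq. (27) is $\lambda^2\cos(2\pi s)/\sin^22\pi\beta$.

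### E. Relation to the parameters $\epsilon$ and $\epsilon'$

Let $\eta$ be the localized fraction. Equation (10) says that $I_0$ equals $\eta/2$ times the mean of $m_k^2$ over localized states. The extended states, whose participation ratio enters $\epsilon$, contribute only at order $1/L$.

Participation ratios do not distinguish the two sublattices, and localization alone need not produce any imbalance. Consider the random dimer model [17], with $V_{2n-1}=V_{2n}=\pm V$. For a solution at energy $E$, put

$$
q_n=2E\psi_{2n}\psi_{2n+1}-\psi_{2n}^2-\psi_{2n+1}^2.
$$

With $x=E-V_{2n}$, the eigenvalue equation gives

$$
q_n-q_{n-1}=(2Ex-x^2)(\psi_{2n}^2-\psi_{2n-1}^2)=(E^2-V^2)(\psi_{2n}^2-\psi_{2n-1}^2).
$$

Summing over $n$ shows that every normalizable eigenfunction with $E\ne\pm V$ has $m=0$.

Almost surely this model has a complete set of exponentially localized eigenfunctions [17], and the two fixed energies $\pm V$ are not eigenvalues. Its long-time imbalance therefore vanishes although $\eta=1$. The correlation with $\epsilon'$ observed in Ref. [7] thus does not extend to localized chains in general.

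## V. Summary

We have derived the steady-state imbalance of Models 1 and 2 through order $1/L$ in the localized, mobility-edge and extended phases. Localized states determine $I_0$ and, together with states bound to the walls, a constant surface term. Extended states add the series (11), which comes entirely from the energies with $\mathcal N=\frac12+j\beta$ mod 1. The form $I_0+a/L$ is exponentially accurate in the localized phase. At weak coupling it fails for every constant $a$.

Several questions remain. Equation (12) holds for almost every pair of walls; at exactly $b=b'=0$ we prove only the bound $O(\ln L/L)$. We have proved that $R$ is nonconstant only at weak coupling. The infinite-time correction with a critical energy in the spectrum, and that of Model 3, are not determined here.

## Appendix A: System size scaling at finite times and for other models

For any of the four models,

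$$
I_L(t)=\frac1{2L}\sum_x\langle p_x(t)\rangle,\qquad p_x(t)=\sum_y(-1)^{x-y}|(e^{-iHt})_{yx}|^2 .
$$

Suppose two chains agree within distance $r$ of $x$. The Taylor series of $e^{-iHt}\delta_x$ then agree below order $r/2$. So their values of $p_x$ differ by at most $C\sum_{k\ge r/2}(C|t|)^k/k!$. This is the usual light-cone estimate [18].

For Models 1–3, the summation leading to Eq. (15) now gives

$$
I_L(t)=I(t)+a(t)/L+O(e^{-L}),\qquad L\ge C(1+|t|).
$$

This holds in every phase, including the critical one. An average over a fixed time window therefore always obeys a $1/L$ law for large $L$, with a constant coefficient. The oscillation in Eq. (12) needs times that grow with $L$.

For Model 4, put $U_y=V_{x+y}-V_x$ and $F_x=dV_x/dx$. Then

$$
|U_y|\le Cx^{\alpha-1}|y|,\qquad U_y=F_xy+O(x^{2\alpha-2}y^2).
$$

The quantity $p_x$ is even in $U$, as conjugation by $S$ and complex conjugation show. At fixed $t$, free propagation preserves polynomial weights in $y$. Away from the ends, the Dyson expansion therefore gives

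$$
p_x=J_0(4t)+F_x^2\,q(t)+O(x^{3\alpha-3}),
$$

where $J_0$ is a Bessel function and $q(t)$ is the second-order coefficient for a linear potential. The ends change $\sum_xp_x$ by $O(1)$.

For a linear potential of slope $F$, the exact propagator [19] gives $p_x=J_0\big(8F^{-1}\sin(Ft/2)\big)$. Hence $q(t)=t^3J_1(4t)/6$.

It follows that $I_L(t)\to\frac12J_0(4t)$ for all $\lambda$ and $0<\alpha<1$. Using $\langle F_x^2\rangle=8\pi^2\lambda^2\beta^2\alpha^2x^{2\alpha-2}$, we obtain for $\frac12<\alpha<1$

$$
I_L(t)=\frac12J_0(4t)+\frac{2\pi^2\lambda^2\beta^2\alpha^2}{3(2\alpha-1)}\,t^3J_1(4t)\,L^{2\alpha-2}+o(L^{2\alpha-2}).
$$

This correction decays more slowly than $1/L$.

Finally, $I_L(t)$ is a superposition of cosines with nonnegative weights. For every $z>0$,

$$
\bar I_L\le z\int_0^\infty e^{-zt}I_L(t)\,dt\ \xrightarrow[L\to\infty]{}\ \frac{z}{2\sqrt{z^2+16}}.
$$

Letting $z\to0$ gives $\bar I_L\to0$ throughout the phase diagram of Model 4. The structure found in its imbalance in Ref. [7] is a finite-size effect.

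## Appendix B: Proof of Lemma 1

We use the interpolation argument of Ref. [9], which was adapted to Eq. (1) in Ref. [8]. Let $p_k(\theta)=\det(E-H_{[1,k]})$. Continuity of $\gamma$ and unique ergodicity [20] give

$$
|p_k|\le C_\varepsilon e^{(\gamma(E)+\varepsilon)k}
$$

for every $\varepsilon>0$, uniformly in $\theta$ and $E\in J$. The entries of the $n$-step transfer matrix are, up to sign and phase shift, $p_n$, $p_{n-1}$ and $p_{n-2}$. So for one $k\in\{n-2,n-1,n\}$,

$$
\sup_\theta|p_k|\ge\tfrac12e^{n\gamma(E)}. \tag{B1}
$$

Suppose $y$ is singular. By Cramer's rule, every interval of $k$ sites containing $y$, with both ends at least $n/5$ away, has determinant at most

$$
C_\varepsilon e^{4(\gamma+\varepsilon)n/5+\gamma_0n/20}\le \tfrac12e^{(\gamma-\gamma_0/10)n}.
$$

Changing the energy by $e^{-Cn}$ changes a determinant by less than 1. So the bound $e^{(\gamma(E)-\gamma_0/10)n}$ holds at $E$ whenever $y$ is singular for such a nearby energy.

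There are about $3n/5$ consecutive positions for these intervals. Two singular sites more than $2n$ apart thus provide $k+1$ intervals with small determinants, in two runs. Let $x_i$ be the phases at their centres.

Multiply $p_k$ by $\prod_{l=1}^k(1-\alpha\cos2\pi\theta_l)$. This factor is $e^{\text{const}\cdot k+o(k)}$ uniformly in $\theta$. By reflection symmetry, the product is a polynomial of degree at most $k$ in $\cos2\pi x$, where $x$ is the central phase. Its Lagrange coefficients at the nodes $x_i$ have modulus

$$
\prod_{l\ne i}\frac{|2\sin\pi(x+x_l)|\,|2\sin\pi(x-x_l)|}{|2\sin\pi(x_i+x_l)|\,|2\sin\pi(x_i-x_l)|}. \tag{B2}
$$

Over any run of at most $n$ consecutive integers $l$, the sum of $\ln|2\sin\pi(x+l\beta)|$, with its smallest term omitted, is $o(n)$ uniformly in $x$. Indeed, for a run whose length is a continued-fraction denominator $q$, this sum is $O(\ln q)$ [21]. Split a general run into blocks, using the largest denominator $q\le\sqrt n$. By the Diophantine condition, $q\ge n^c$ and every term except the smallest is $O(\ln n)$. The total error is $O((n/q+q)\ln n)=o(n)$.

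Now let $|\Lambda|\le e^{c_1n}$. Exclude the phases for which some possible $\|x_i+x_l\|$ is below $e^{-3c_1n}$. These sums have the form $2\theta+l'\beta$ with $O(|\Lambda|+n)$ values of $l'$, so the excluded measure is at most $e^{-c_1n}$. The differences satisfy $\|x_i-x_l\|\ge ce^{-\tau c_1n}$.

Only a bounded number of smallest terms were omitted, so Eq. (B2) is at most $e^{Cc_1n+o(n)}$. For small $c_1$, interpolation gives $\sup_\theta|p_k|\le e^{(\gamma(E)-\gamma_0/20)n}$, contradicting Eq. (B1). ∎
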